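\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\arcosh}{arcosh}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The interior problem with few complete projections]{Sharp error estimates for the interior problem of tomography with few complete projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the interior problem of computerized tomography, the Radon transform of an object is measured only on the lines that meet a field of view. These data do not determine the object, even inside the field of view. A common remedy is to acquire a few complete projections as well, which raises the question of how many are needed and in which directions.

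We answer this question for concentric discs, assuming only that the object is square integrable. With the best choice of $m$ directions, the worst case error on a smaller disc is $e^{-\gamma m}$ up to powers of $m$. We find $\gamma$ in closed form and show that equally spaced directions attain it. For general domains, $O(\log(1/\delta))$ complete projections suffice for an error $O(\delta)$ at noise level $\delta$. When exact interior data are completed by noisy projections in a limited angular range, we determine the optimal H\"older exponent at every point.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines the accuracy with which a region of interest (ROI) can be reconstructed from truncated projections together with a few complete ones. Truncation occurs when the object is wider than the detector, or when the beam is collimated to reduce the dose. If the field of view lies strictly inside the object, one speaks of the \emph{interior problem}. Its solution is not unique, because there are \emph{null functions} whose integrals vanish on every measured line but which do not vanish in the field of view \cite[Section VI.4]{nat}. Singular value decompositions for this problem were studied by Louis and Rieder \cite{lr} and by Maass \cite{maass}. For nonuniqueness in other geometries, see \cite{hagg}.

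One way to remove the ambiguity is to restrict the object. It suffices to know it on a subregion of the field of view \cite{kudo,ye}, or to know that it is a polynomial there \cite{kkw}. These methods rest on analytic continuation, as does the related inversion of the truncated Hilbert transform, for which H\"older estimates on a ROI are proved in \cite{adk}. Without such knowledge, an approximate reconstruction is possible when the field of view is large enough \cite{azencott}.

Another way is to measure more lines. Wavelet methods for local tomography use complete projections at a sparse set of angles to recover the coarse scales \cite{db,od}. In micro-CT, a handful of such \emph{scout views} is used to correct truncation artifacts \cite{sharma}. The classical theory of this scheme is qualitative: infinitely many complete projections determine a compactly supported function, and finitely many do not \cite{ssw} (see \cite{hssw} for divergent beams). Logan \cite{logan} showed that $m$ projections essentially determine the spatial frequencies up to order $m$, but his result does not involve interior data or bound the error at a point. To our knowledge, the error that remains in the ROI after $m$ complete projections, and the best choice of their directions, have not been determined.

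We settle both questions for an object in a disc of radius $b$, a concentric field of view of radius $a$, and a concentric ROI of radius $r<a$. The smallest worst case error is $e^{-\gamma(r)m}$ up to powers of $m$, where, with $h=\sqrt{a^2-r^2}$,
\begin{equation}\label{gamma}
\gamma(r)=
\begin{cases}
\log\dfrac{b+h}{b-h}, & a^2+r^2\le b^2,\\[2ex]
\arsinh\dfrac{bh}{r\sqrt{b^2-a^2}}, & a^2+r^2>b^2.
\end{cases}
\end{equation}
Equally spaced directions attain this rate and no other choice improves it (Proposition \ref{prop1}). For general domains we give a reconstruction formula that converges exponentially in $m$ and whose noise amplification is bounded independently of $m$ (Proposition \ref{prop2}). Finally, for complete projections in a limited angular range, we find the optimal H\"older exponent at each point (Proposition \ref{prop3}). If one arc of directions is missing, the region where this exponent equals one is cut out by an explicit ellipse.

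The upper bounds use the consistency conditions of Helgason and Ludwig \cite{helgason}, according to which the moments of the projections are trigonometric polynomials. The lower bounds use null functions with separable Radon transforms. Such functions are classical \cite{maass,nat}; the point here is to choose them so that their values in the field of view are given by a positive kernel, which rules out cancellation.

\textbf{Remark.} The exact rates in Propositions \ref{prop1} and \ref{prop3} concern exact interior data and noisy complete projections, an idealization of a high dose local scan completed by low dose views. Proposition \ref{prop2} allows noise in all the data. It gives the right order for the number of projections, but not the optimal constant.

\section{The interior Radon transform}

Let $B_b\subset\mathbb R^2$ be the disc of radius $b$ centered at the origin, fix $0<a<b$, and put $\Delta=b^2-a^2$. With $\omega=\omega(\theta)=(\cos\theta,\sin\theta)$, the Radon transform of $f\in L^2(B_b)$ is
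\[
Rf(\theta,s)=R_\theta f(s)=\int_{\mathbb R} f(s\omega+t\omega^\perp)\,dt .
\]
We call $R_\theta f$ a \emph{complete projection} and count directions modulo $\pi$. Norms without a subscript are $L^2$ norms. One has $\|R_\theta f\|\le\sqrt{2b}\,\|f\|$, and $\theta\mapsto R_\theta f$ is continuous in $L^2$. The null space of the interior problem is
\[
\N=\{f\in L^2(B_b):\ R_\theta f=0\text{ on }(-a,a)\text{ for all }\theta\}.
\]
The inversion formula \cite[Section II.2]{nat} reads, in the sense of distributions,
\begin{equation}\label{inv}
f(x)=-\frac1{4\pi^2}\int_0^{2\pi}\mathrm{f.p.}\!\int_{\mathbb R}\frac{Rf(\theta,s)}{(s-x\cdot\omega)^2}\,ds\,d\theta .
\end{equation}
For $f\in\N$ and $|x|<a$ the integral is not singular, and we identify $f$ on $B_a$ with this continuous function.

Let $\T_n$ be the span of the functions $e^{ij\theta}$ with $|j|\le n$ and $j\equiv n\pmod 2$. These are the restrictions to the unit circle of the homogeneous polynomials of degree $n$. Define
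\begin{equation}\label{beta}
\beta(p)=\arsinh\sqrt{\frac{a^2-p^2}{\Delta}},\qquad -a<p<a .
\end{equation}
Throughout, $c,C>0$ may depend on the geometry, including the ROI, but not on $f$, the noise level, or the indices $j,k,m,n$. We need the following properties, in which $\rho_0<a$ is fixed.

\begin{itemize}
\item[--] P1: Every $f\in\N$ has an absolutely convergent expansion
\begin{equation}\label{exp}
f(x)=\sum_{n=0}^\infty\int_0^{2\pi}K_n(x\cdot\omega)\,c_n(\theta)\,d\theta,\qquad |x|<a,
\end{equation}
with $c_n\in\T_n$ and $|c_n(\theta)|\le C\|R_\theta f\|$ for all $\theta$.
\item[--] P2: The kernels $K_n$ do not depend on $f$. They are holomorphic in the complex disc $|p|<a$, and
\[
|K_n(p)|\le C(n+1)e^{-n\beta(|p|)},\qquad |p|\le\rho_0 .
\]
\item[--] P3: For $k\ge k_0$ and $P\in\T_{2k}$ there is a smooth $f_{k,P}\in\N$ with
\[
\|R_\theta f_{k,P}\|\le C|P(\theta)|,\qquad \|f_{k,P}\|\le C\sqrt k\,\|P\|,
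\]
and
\begin{equation}\label{test}
f_{k,P}(x)=-\int_0^{2\pi}W_k(x\cdot\omega)P(\theta)\,d\theta,\qquad |x|<a .
\end{equation}
\item[--] P4: The kernel $W_k(p)=\sum_{j\ge0}w_{k,j}p^{2j}$ does not depend on $P$ and has positive coefficients. For $0\le\rho\le\rho_0$,
\begin{equation}\label{wkj}
w_{k,j}\rho^{2j}\ge\frac ck\,e^{-2k\beta(\rho)}\binom{k+j}{j}z^j(1-z)^k,
\qquad\text{where}\quad\frac z{1-z}=\frac{2\rho^2}{\Delta\sinh2\beta(\rho)} .
\end{equation}
In particular, summation over $j$ gives
\begin{equation}\label{Wlow}
W_k(p)\ge\frac ck\,e^{-2k\beta(p)},\qquad -\rho_0\le p\le\rho_0 .
\end{equation}
\end{itemize}
These properties are established in the appendix (Lemmas \ref{lem1} and \ref{lem2}).

\section{Completion of the interior data: finitely many projections}

Suppose that the interior data are known, and that complete projections are measured in a set $\Theta$ of directions. For $|x|<a$ put
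\[
\E(\Theta,\delta;x)=\sup\big\{|f(x)|:\ f\in\N,\ \|f\|\le1,\ \|R_\theta f\|\le\delta\text{ for all }\theta\in\Theta\big\},
\]
and let $\E_r(\Theta,\delta)=\sup_{|x|\le r}\E(\Theta,\delta;x)$.

As usual in stability theory \cite{miller}, this quantity describes the best possible reconstruction. Assume that the object has norm at most $E$ and that each complete projection has error at most $\delta$. Two objects compatible with this information differ at $x$ by at most $2E\,\E(\Theta,\delta/E;x)$. Conversely, $f$ and $-f$ are compatible with zero data at the same time, so no algorithm can guarantee an error below $E\,\E(\Theta,\delta/E;x)$.

\subsection{The optimal rate.} Let $\Theta_m=\{0,\pi/m,\dots,(m-1)\pi/m\}$.

\begin{proposition}\label{prop1}
Let $0\le r<a$ and let $\gamma=\gamma(r)$ be given by \eqref{gamma}. There are $c,C>0$, depending only on $a,b,r$, such that for all $m\ge1$ and $0\le\delta\le1$,
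\begin{equation}\label{upper}
\E_r(\Theta_m,\delta)\le C\big(\delta+m^2e^{-\gamma m}\big),
\end{equation}
and, for every set $\Theta$ of $m$ directions,
\begin{equation}\label{lower}
\E_r(\Theta,\delta)\ge c\big(\delta+m^{-3}e^{-\gamma m}\big).
\end{equation}
\end{proposition}

\begin{proof}
We first choose the parameters used in both bounds. For $v\ge0$ with $r\cosh v<a$, put
\[
\rho=r\cosh v,\qquad u=\beta(\rho),\qquad \kappa=\frac{r^2\sinh2v}{\Delta\sinh2u}.
\]
At $v=0$ we have $u>0$ and $\kappa=0$. Increase $v$ until, for the first time, $v=u$ or $\kappa=1$. At this value, which we now fix,
\begin{equation}\label{slack}
0<v\le u,\qquad 0\le\kappa\le1,\qquad (u-v)(1-\kappa)=0 .
\end{equation}
We claim that $u+v=\gamma$. By \eqref{beta},
\begin{equation}\label{curve}
\Delta\sinh^2u+r^2\cosh^2v=a^2 .
\end{equation}
If $r^2\le\Delta$, then $\kappa<1$ as long as $v<u$, so we stop at $v=u$. Equation \eqref{curve} gives $\tanh u=h/b$, which is the first case of \eqref{gamma}. If $r^2>\Delta$, we stop at $\kappa=1$, where
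\[
\Delta\cosh2u+r^2\cosh2v=a^2+b^2-r^2,\qquad \Delta\sinh2u-r^2\sinh2v=0 .
\]
Subtracting the squares of these equations yields
\[
4\Delta r^2\sinh^2(u+v)=(a^2+b^2-r^2)^2-(\Delta+r^2)^2=4b^2h^2 ,
\]
which is the second case.

To prove \eqref{upper}, let $f\in\N$ satisfy $\|f\|\le1$ and $\|R_\theta f\|\le\delta$ on $\Theta_m$, and let $|x|\le r$. Writing $c_n(\theta)=\sum_jc_{n,j}e^{ij\theta}$ in \eqref{exp}, we get
\begin{equation}\label{double}
f(x)=\sum_{n\ge0}\ \sum_{|j|\le n,\ j\equiv n\,(2)}c_{n,j}K_{n,j},\qquad
K_{n,j}=\int_0^{2\pi}K_n(x\cdot\omega)e^{ij\theta}\,d\theta .
\end{equation}
In the strip $|\operatorname{Im}\theta|\le v$ one has $|x\cdot\omega(\theta)|\le\rho<a$. Shifting the contour and using P2,
\[
|K_{n,j}|\le C(n+1)e^{-nu-|j|v}.
\]
Split \eqref{double} into the sum $I_1$ over $n+|j|<2m$ and the remainder $I_2$. If $n+|j|<2m$, then no other frequency of $c_n$ is congruent to $j$ modulo $2m$. Hence
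\[
c_{n,j}=\frac1m\sum_{\theta\in\Theta_m}c_n(\theta)e^{-ij\theta},
\]
and $|c_{n,j}|\le C\delta$ by P1. It follows that $|I_1|\le C\delta$. In $I_2$ we use $|c_{n,j}|\le C$ and
\[
nu+|j|v=\tfrac12(n+|j|)\gamma+\tfrac12(n-|j|)(u-v)\ge\tfrac12(n+|j|)\gamma .
\]
Grouping the terms by $N=n+|j|$ gives
\[
|I_2|\le C\sum_{N\ge2m}(N+1)^2e^{-N\gamma/2}\le Cm^2e^{-\gamma m},
\]
and \eqref{upper} follows.

We turn to \eqref{lower}. The function $f_{k_0,1}$ does not vanish at the origin, and its multiples show that $\E_r(\Theta,\delta)\ge c\delta$. It remains to treat $\delta=0$. Adding directions cannot increase $\E_r$, so we may assume that $m$ is large. Put
\[
k=\lceil m/(1+\kappa)\rceil,\qquad l=m-k .
\]
Then $0\le l\le k\le m$ and $l=\kappa k+O(1)$. By \eqref{slack},
\begin{equation}\label{balance}
2ku+2lv=m\gamma+(k-l)(u-v)=m\gamma+O(1).
\end{equation}

Expand $W_k(r\cos\theta)=\sum_{n\in\mathbb Z}A_ne^{2in\theta}$. By P4,
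\begin{equation}\label{An}
A_n=\sum_{j\ge|n|}w_{k,j}\,r^{2j}4^{-j}\binom{2j}{j+n}
\end{equation}
is nonnegative, even in $n$, and nonincreasing in $|n|$. We show that
\begin{equation}\label{Al}
A_l\ge cm^{-2}e^{-\gamma m}.
\end{equation}
If $r=0$, then $l=0$ and this follows from \eqref{Wlow}. If $r>0$, let $y=e^v/(2\cosh v)$, so that
\[
r^{2j}4^{-j}=\rho^{2j}\,y^{j+l}(1-y)^{j-l}\,e^{-2lv}.
\]
Keeping a single term of \eqref{An} and using \eqref{wkj}, we obtain for any $j\ge l$
\[
A_l\ge\frac ck\,e^{-2ku-2lv}
\left[\binom{k+j}{j}z^j(1-z)^k\right]
\left[\binom{2j}{j+l}y^{j+l}(1-y)^{j-l}\right].
\]
Take $j=\lceil kz/(1-z)\rceil$. Then $j=(k+j)z+O(1)$. Moreover, $2y-1=\tanh v$ and $\frac z{1-z}\tanh v=\kappa$, so $j+l=2jy+O(1)$; in particular $j\ge l$ for large $m$. Each bracket is thus a binomial probability, with a fixed parameter in $(0,1)$, evaluated within a bounded distance of the mean. By Stirling's formula both are at least $c/\sqrt k$. Together with \eqref{balance}, this proves \eqref{Al}.

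Next we construct $P\in\T_{2k}$ that vanishes on $\Theta$ and has a large coefficient at a low frequency. Let
\[
Q(w)=\prod_{\theta\in\Theta}(w-e^{2i\theta})=\sum_{n=0}^mQ_nw^n,
\]
and let $Q_{n_0}$ be a coefficient of largest modulus. Let $\mu$ be the integer in $[l,k]$ nearest to $n_0$. Since $0\le n_0\le k+l$, we have $|n_0-\mu|\le l$. Define
\[
P(\theta)=e^{-2i\mu\theta}Q(e^{2i\theta})/Q_{n_0}.
\]
Its frequencies are even and lie in $[-2\mu,2(m-\mu)]\subset[-2k,2k]$. It vanishes on $\Theta$, it satisfies $\|P\|\le C\sqrt m$, and its coefficient at the frequency $2(n_0-\mu)$ equals $1$.

By P3, the function $f=f_{k,P}$ has $R_\theta f=0$ on $\Theta$ and $\|f\|\le Cm$. By \eqref{test}, the Fourier coefficient of $\varphi\mapsto f(r\omega(\varphi))$ at the frequency $2(n_0-\mu)$ is $-2\pi A_{n_0-\mu}$. Consequently
\[
\max_{|x|=r}|f(x)|\ge2\pi A_{n_0-\mu}\ge2\pi A_l\ge cm^{-2}e^{-\gamma m}.
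\]
Dividing by $\|f\|$ completes the proof.
\end{proof}

Solving \eqref{upper} and \eqref{lower} for $m$ gives the required number of views.

\begin{corollary}[Number of complete projections]
The least $m$ for which some set $\Theta$ of $m$ directions satisfies $\E_r(\Theta,0)\le\varepsilon$ is
\[
m=\frac{\log(1/\varepsilon)}{\gamma(r)}+O\big(\log\log(1/\varepsilon)\big),\qquad\varepsilon\to0 .
\]
The same formula holds if the directions are required to be equally spaced.
\end{corollary}

\textbf{Remarks.}
\begin{itemize}
\item[--] Choosing each direction in view of the data already collected does not help. Indeed, \eqref{lower} applies to the directions that such a strategy selects when all its measurements are zero.
\item[--] The bounds also hold for real objects, as one sees by taking real or imaginary parts. The powers of $m$ are not claimed to be optimal.
\item[--] The rate $\gamma(r)$ vanishes like $\sqrt{a-r}$ as the ROI approaches the boundary of the field of view.
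\end{itemize}

\subsection{Noisy interior data and general domains.}
Let now the object be supported in a bounded open set $\Omega$, let the field of view be any open set $U$, and let $K\subset U$ be compact. Choose $d>0$ so that the closed $d$-neighborhood of $K$ lies in $U$. Let $\zeta(\theta,s)$ be smooth, compactly supported in the set of lines that meet $U$, and equal to $1$ on the lines within distance $d$ of $K$. We measure the interior data in the norm
\[
\|g\|_{1/2}^2=\int_0^{2\pi}\|g(\theta,\cdot)\|^2_{H^{1/2}(\mathbb R)}\,d\theta ,
\]
in which tomography with complete data is well posed \cite[Theorem II.5.1]{nat}.

\begin{proposition}\label{prop2}
There are $c,C>0$ such that for all $m\ge1$ and all $f\in L^2(\Omega)$,
\begin{equation}\label{general}
\|f\|_{L^2(K)}\le C\Big(\|\zeta Rf\|_{1/2}+\frac1m\sum_{\theta\in\Theta_m}\|R_\theta f\|+e^{-cm}\|f\|\Big).
\end{equation}
\end{proposition}

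\begin{proof}
As in multiresolution methods \cite{db,od}, we split the filter into a local part and a part that needs few angles. Here the second part is a polynomial, so its angular integral can be computed exactly.

Choose $D>d$ larger than the diameter of $\Omega\cup K$, and put $y_0=d^2/(2D^2)$. Let
\[
S_m(y)=\sum_{my_0<j\le m}\binom mj y^j(1-y)^{m-j},\qquad p_m(s)=s^{-2}S_m(s^2/D^2).
\]
Then $p_m$ is an even polynomial of degree at most $2m-2$. For $0\le y\le1$, $S_m(y)$ is a binomial tail probability. Markov's inequality gives $S_m(y)\le y/y_0$, and Hoeffding's inequality gives $1-S_m(y)\le e^{-2my_0^2}$ for $y\ge2y_0$. Hence
\[
0\le p_m(s)\le 2d^{-2}\quad(|s|\le D),\qquad
|s^{-2}-p_m(s)|\le d^{-2}e^{-2my_0^2}\quad(d\le|s|\le D).
\]
Take $\chi\in C_c^\infty(-d,d)$ equal to $1$ near $0$, and write
\begin{equation}\label{filter}
\mathrm{f.p.}\frac1{s^2}=\chi\,\mathrm{f.p.}\frac1{s^2}
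+\Big(\frac{1-\chi}{s^2}-p_m\Big)\mathbf 1_{|s|<d}
+p_m+\Big(\frac1{s^2}-p_m\Big)\mathbf 1_{|s|\ge d}.
\end{equation}
Inserting this into \eqref{inv} gives $f=f_1+f_2+f_3+f_4$ on $K$, and only the values of the filters on $[-D,D]$ contribute.

The terms $f_1$ and $f_2$ involve only $\zeta Rf$. The Fourier transform of the first filter is $O(1+|\sigma|)$, so convolution with it maps $H^{1/2}$ to $H^{-1/2}$. Backprojection maps $L^2((0,2\pi);H^{-1/2})$ to $L^2(K)$, by duality with the estimate $\|R\phi\|_{1/2}\le C\|\phi\|$ for $\phi\in L^2(K)$. The second filter is bounded uniformly in $m$. Thus $\|f_1+f_2\|_{L^2(K)}\le C\|\zeta Rf\|_{1/2}$.

The angular integrand of $f_3(x)$ is $\int f(y)p_m((y-x)\cdot\omega)\,dy$, which belongs to $\T_{2m-2}$. Its mean equals its average over $\Theta_m$, so
\[
f_3(x)=-\frac1{2\pi m}\sum_{\theta\in\Theta_m}\int R_\theta f(s)\,p_m(s-x\cdot\omega)\,ds .
\]
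This is bounded by the second term of \eqref{general}. Finally, $|f_4|\le Ce^{-2my_0^2}\|f\|$ on $K$.
\end{proof}

\textbf{Remark.} The sum $f_1+f_2+f_3$ is a linear reconstruction formula that uses only measured lines. If $\|f\|\le E$ and the errors in both data norms of \eqref{general} are at most $\delta$, its error is at most $C\delta$ as soon as $m\ge c^{-1}\log(E/\delta)$. This order of $m$ cannot be lowered in general. For concentric discs, take the normalized function constructed for \eqref{lower} with $r=0$. Its data vanish, and since $A_0$ in \eqref{An} increases with $r$, all its circular means in $B_a$ have modulus at least $cm^{-3}e^{-\gamma(0)m}$.

\section{Completion of the interior data: a limited angular range}

We return to concentric discs. In this section $\Theta$ is a finite union of nondegenerate closed arcs modulo $\pi$ which omits some directions, and constants may depend on $\Theta$. The solution is now unique \cite{ssw}, and we ask how fast $\E(\Theta,\delta;x)$ tends to zero with $\delta$.

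For real $\theta$ and $\tau>0$, define
\begin{align*}
G(\theta)&=\sup\big\{\tfrac1n\log|P(\theta)|:\ n\ge1,\ P\in\T_n,\ |P|\le1\text{ on }\Theta\big\},\\
V_\tau(\theta)&=\sup\big\{\tfrac1n\log|P(\theta)|:\ n\ge1,\ P\in\T_n,\ |P|\le1\text{ on }\mathbb R,\ |P|\le e^{-\tau n}\text{ on }\Theta\big\}.
\end{align*}
The elements of $\T_n$ are the functions $e^{-in\theta}Q(e^{2i\theta})$ with $\deg Q\le n$. By the Bernstein--Walsh lemma and its sharpness \cite[Section 5.5]{ransford}, $G(\theta)$ is therefore the value at $e^{2i\theta}$ of the Green function of the complement of $e^{2i\Theta}$, with pole at infinity. In particular $G$ is continuous and vanishes on $\Theta$. The function $V_\tau$ is its weighted analogue. Put $\alpha=\max G>0$. From the definitions,
\begin{equation}\label{V}
-\tau\le V_\tau\le\min(0,G-\tau),\qquad\text{and}\qquad V_\tau=G-\tau\quad\text{for }\tau\ge\alpha .
\end{equation}
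The last identity holds because, for $\tau\ge\alpha$, the bound on $\Theta$ already implies $|P|\le1$ on $\mathbb R$.

\begin{proposition}\label{prop3}
For $|x|<a$, let
\[
\nu(x)=\inf_{\theta}\ \inf_{\tau>0}\ \frac{\beta(x\cdot\omega(\theta))-V_\tau(\theta)}{\tau}.
\]
Then $0<\nu(x)\le1$, and
\begin{equation}\label{holder}
\E(\Theta,\delta;x)\le C\big(1+\log(1/\delta)\big)^2\,\delta^{\nu(x)},\qquad0<\delta<1,
\end{equation}
uniformly on compact subsets of $B_a$. The exponent is optimal at every point:
\begin{equation}\label{limit}
\lim_{\delta\to0}\frac{\log\E(\Theta,\delta;x)}{\log\delta}=\nu(x).
\end{equation}
\end{proposition}

\begin{proof}
Letting $\tau\to\infty$ and using $V_\tau\ge-\tau$ shows that $\nu(x)\le1$. The upper bound in \eqref{V}, used separately for $\tau\le G(\theta)$ and $\tau>G(\theta)$, gives
\begin{equation}\label{nulow}
\nu(x)\ge\inf_\theta\min\Big(1,\frac{\beta(x\cdot\omega)}{G(\theta)}\Big)\ge\min\Big(1,\frac{\beta(|x|)}\alpha\Big)>0,
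\end{equation}
where the quotient is read as $+\infty$ if $G(\theta)=0$.

For \eqref{holder} we split the expansion at an index proportional to $L=\log(1/\delta)$ and weigh the decay of its terms on the ROI against the amplification of the noise, a technique used for the truncated Hilbert transform in \cite{adk}. Let $f\in\N$ with $\|f\|\le1$ and $\|R_\theta f\|\le\delta$ on $\Theta$. By P1, $|c_n|\le C$ everywhere and $|c_n|\le C\delta$ on $\Theta$. Thus $|c_0|\le C\delta$, and $|c_n(\theta)|\le Ce^{nV_\tau(\theta)}$ for $n\ge1$, with $\tau=L/n$. By P2 and the definition of $\nu$,
\[
|K_n(x\cdot\omega)c_n(\theta)|\le C(n+1)\min\big(\delta^{\nu(x)},e^{-n\beta(|x|)}\big).
\]
Using the first bound for $n\le L/\beta(|x|)$ and the second for larger $n$, we obtain \eqref{holder} from \eqref{exp}.

Conversely, let $\nu'>\nu(x)$. There are $\tau>0$, $n\ge1$ and $P\in\T_n$, with $|P|\le1$ on $\mathbb R$ and $|P|\le e^{-\tau n}$ on $\Theta$, such that
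\[
|P(\theta)|\,e^{-n\beta(x\cdot\omega)}>e^{-\nu'\tau n}
\]
at some angle, and hence on an interval $J$. For large $N$ put $k=nN$, $\delta_N=e^{-2\tau k}$ and $P_N=|P|^{2N}\in\T_{2k}$. By P3, the function $f=f_{k,P_N}$ satisfies $\|f\|\le C\sqrt k$, and $\|R_\theta f\|\le C\delta_N$ on $\Theta$. The integrand in \eqref{test} is nonnegative, so \eqref{Wlow} yields
\[
|f(x)|\ge\frac ck\int_J\big(|P(\theta)|e^{-n\beta(x\cdot\omega)}\big)^{2N}d\theta\ge\frac{c|J|}k\,\delta_N^{\nu'} .
\]
Therefore $\E(\Theta,\delta_N;x)\ge c|J|k^{-3/2}\delta_N^{\nu'}$. The sequence $\delta_N$ is geometric and $\E$ is monotone in $\delta$, so the upper limit in \eqref{limit} is at most $\nu'$. Together with \eqref{holder}, this proves \eqref{limit}.
\end{proof}

\begin{corollary}[Discs and the Lipschitz region]\label{cor2}
For $0\le r<a$,
\begin{equation}\label{disc}
\min_{|x|\le r}\nu(x)=\min\big(1,\beta(r)/\alpha\big).
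\end{equation}
Moreover, $\nu(x)=1$ if and only if $\beta(x\cdot\omega)\ge G(\theta)$ for all $\theta$. If this inequality is strict for all $\theta$, then $|f(x)|\le C\sup_{\theta\in\Theta}\|R_\theta f\|$ for every $f\in\N$.
\end{corollary}

\begin{proof}
Taking $\tau=\alpha$ in the definition of $\nu$ and using \eqref{V}, we find
\[
\nu(x)\le1+\frac{\beta(x\cdot\omega)-G(\theta)}\alpha\qquad\text{for every }\theta .
\]
With \eqref{nulow}, this characterizes the points where $\nu(x)=1$. It also gives \eqref{disc}, on choosing $\theta$ with $G(\theta)=\alpha$ and $x=r\omega(\theta)$. If the inequality is strict, then $\beta(x\cdot\omega)-G(\theta)\ge\epsilon>0$ by continuity. With $\delta=\sup_\Theta\|R_\theta f\|$, P1 gives $|c_n|\le C\delta e^{nG}$. The terms of \eqref{exp} are then at most $C\delta(n+1)e^{-n\epsilon}$, and their sum is at most $C\delta$.
\end{proof}

\subsection{One missing arc.}
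Let the directions $|\theta|<\psi$ be missing, where $0<\psi<\pi/2$. On this arc the Green function is
\[
G(\theta)=\arcosh\frac{\cos\theta}{\cos\psi},\qquad\text{so that}\quad\alpha=\arsinh(\tan\psi).
\]
By \eqref{disc}, the optimal exponent on the ROI of radius $r$ is
\[
\min\left(1,\ \frac{\arsinh\sqrt{(a^2-r^2)/(b^2-a^2)}}{\arsinh(\tan\psi)}\right).
\]
Since $\cosh^2\beta(p)=(b^2-p^2)/\Delta$, the strict condition of Corollary \ref{cor2} becomes
\[
(x\cdot\omega)^2<A\cos^2\theta+b^2\sin^2\theta\quad\text{for all }\theta,
\qquad A=\frac{a^2-b^2\sin^2\psi}{\cos^2\psi}.
\]
(For $\theta\in\Theta$ this holds automatically, since $|x|<a$.) If $a<b\sin\psi$, then $\nu<1$ throughout the field of view. If $a>b\sin\psi$, the right-hand side is the squared support function of the ellipse
\[
\frac{x_1^2}{A}+\frac{x_2^2}{b^2}\le1 .
\]
Stability is then Lipschitz at the points of $B_a$ in the interior of this ellipse, and $\nu<1$ at the points outside it. The condition $a>b\sin\psi$ says that every line meeting the vertical diameter of the object is measured.

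\section{Numerical values of the rate in \eqref{gamma}}

By Proposition \ref{prop1}, each additional decimal digit of accuracy asymptotically costs $(\log10)/\gamma(r)$ complete projections. The table lists this number, evaluated from \eqref{gamma}.

\begin{center}
\begin{tabular}{c|ccc}
 & $r=0$ & $r=0.5\,a$ & $r=0.9\,a$\\ \hline
$a=0.25\,b$ & 4.5 & 5.2 & 10.5\\
$a=0.5\,b$ & 2.1 & 2.5 & 5.2\\
$a=0.75\,b$ & 1.2 & 1.5 & 3.4
\end{tabular}
\end{center}

\noindent These are asymptotic slopes, which leave out the constants and the powers of $m$. They do not depend on the resolution at which the ROI is reconstructed.

\section{Appendix}

Here we prove P1--P4. We write
\[
t(s)=\frac{s^2-a^2}\Delta,\qquad q(p)=\frac{a^2-p^2}\Delta .
\]
Then $t(s)\in[0,1]$ for $a\le|s|\le b$, $\ s^2-p^2=\Delta(t+q)$, and $\cosh2\beta=1+2q$.

\begin{lemma}\label{lem1}
Properties P1 and P2 hold.
\end{lemma}

\begin{proof}
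Let $T_k$ be the Chebyshev polynomials. Put $\pi_{2k}(s)=T_k(2t(s)-1)$ and $\pi_{2k+1}(s)=s\,\pi_{2k}(s)$, and define
\[
c_n(\theta)=\int R_\theta f(s)\pi_n(s)\,ds=\int f(y)\pi_n(y\cdot\omega)\,dy .
\]
The polynomial $\pi_n$ has degree $n$ and the parity of $n$, so $c_n\in\T_n$. If $f\in\N$, the first integral extends over $a\le|s|\le b$, where $|\pi_n|\le\max(1,b)$. Hence $|c_n(\theta)|\le C\|R_\theta f\|$.

For complex $p$ with $|p|<a$ we have $\operatorname{Re}(1+2q(p))\ge1+2q(|p|)>1$. Thus $2\beta(p)=\arcosh(1+2q(p))$ is holomorphic there, with positive real part. From $\cosh(\operatorname{Re}w)\ge|\cosh w|$ we get
\begin{equation}\label{re}
\operatorname{Re}\beta(p)\ge\beta(|p|).
\end{equation}
Let $\epsilon_0=1$ and $\epsilon_k=2$ for $k\ge1$. The Fourier series of the Poisson kernel,
\[
\frac1{\cos\phi+\cosh2\beta}=\frac1{\sinh2\beta}\sum_{k\ge0}\epsilon_k(-1)^ke^{-2k\beta}\cos k\phi ,
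\]
applied with $\cos\phi=2t(s)-1$, gives for $a\le|s|\le b$
\[
\frac1{s-p}=\frac{s+p}{\Delta(t+q)}=\sum_{n\ge0}\lambda_n(p)\pi_n(s),
\]
where
\[
\lambda_{2k+1}(p)=\frac{2\epsilon_k(-1)^ke^{-2k\beta(p)}}{\Delta\sinh2\beta(p)},\qquad\lambda_{2k}(p)=p\,\lambda_{2k+1}(p).
\]
Put $K_n=-\lambda_n'/(4\pi^2)$. Differentiating these expressions and using \eqref{re} proves P2. The differentiated series converges uniformly to $(s-p)^{-2}$ for $|p|\le\rho_0$ and $a\le|s|\le b$. Inserting it into \eqref{inv} gives \eqref{exp}.
\end{proof}

\begin{lemma}\label{lem2}
Properties P3 and P4 hold.
\end{lemma}

\begin{proof}
Fix a nonnegative $\eta\in C_c^\infty(-1,1)$ with integral $1$. For $k\ge5$, let $\Psi_k$ be the convolution of $k\eta(kt)$ with
\[
\big[(t-2/k)(1-2/k-t)\big]_+^k .
\]
Then $\Psi_k\ge0$ and $\Psi_k\in C_c^\infty(0,1)$. Put $\chi_k=\Psi_k^{(k)}/k!$. By Rodrigues' formula, $\chi_k$ is the mollification of $\pm(1-4/k)^k$ times a Legendre polynomial rescaled to $[2/k,1-2/k]$ and extended by zero. Hence $|\chi_k|\le1$ and $|\chi_k'|\le Ck$. Moreover, $\chi_k$ is orthogonal to all polynomials of degree less than $k$.

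Define
\[
g(\theta,s)=P(\theta)\phi_k(s),\qquad\phi_k(s)=|s|\,\chi_k(t(s)).
\]
We use the Helgason--Ludwig range theorem \cite[Chapter I, \S2]{helgason}: if $g$ is smooth, vanishes for $|s|\ge b$, satisfies $g(\theta+\pi,-s)=g(\theta,s)$, and $\int g(\cdot,s)s^nds\in\T_n$ for every $n\ge0$, then $g=Rf$ for a smooth $f$ supported in $\overline{B_b}$. In our case the $n$th moment vanishes if $n$ is odd or $n<2k$. Otherwise it is a multiple of $P\in\T_{2k}\subset\T_n$. The theorem therefore provides $f=f_{k,P}$, and $f\in\N$ because $\phi_k=0$ on $(-a,a)$.

Clearly $\|R_\theta f\|\le C|P(\theta)|$. The Fourier slice theorem and Plancherel's formula give
\[
\|f\|^2=C\|P\|^2\int|\sigma|\,|\widehat{\phi_k}(\sigma)|^2d\sigma\le C\|P\|^2\|\phi_k\|\,\|\phi_k'\|\le Ck\|P\|^2 .
\]
For $|p|<a$, the substitution $t=t(s)$ and $k$ integrations by parts yield
\[
\int\frac{\phi_k(s)}{s-p}\,ds=p\int_0^1\frac{\chi_k(t)}{t+q(p)}\,dt=p\int_0^1\frac{\Psi_k(t)}{(t+q(p))^{k+1}}\,dt .
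\]
By \eqref{inv}, formula \eqref{test} holds with $4\pi^2W_k$ equal to the derivative of this function of $p$. This proves P3. Expanding in powers of $p^2$,
\begin{equation}\label{wexact}
w_{k,j}=\frac{2j+1}{4\pi^2\Delta^j}\binom{k+j}j\int_0^1\frac{\Psi_k(t)\,dt}{(t+a^2/\Delta)^{k+j+1}}>0 .
\end{equation}

Given $0\le\rho\le\rho_0$, write $\beta=\beta(\rho)$ and $q=q(\rho)$, and put $t_0=e^{-\beta}\sinh\beta$. Then
\[
1-t_0=e^{-\beta}\cosh\beta,\qquad t_0+q=\sinh\beta\cosh\beta,\qquad\frac{t_0(1-t_0)}{t_0+q}=e^{-2\beta}.
\]
The point $t_0$ stays in a compact subset of $(0,1)$. For $k\ge k_0$ and $t\in[t_0-1/k,t_0]$, it follows that
\[
\Psi_k(t)\ge\big[(t_0-4/k)(1-t_0-3/k)\big]^k\ge c\,\big[t_0(1-t_0)\big]^k .
\]
Restricting the integral in \eqref{wexact} to this interval, we obtain
\[
w_{k,j}\rho^{2j}\ge\frac ck\binom{k+j}j
\left(\frac{t_0(1-t_0)}{t_0+a^2/\Delta}\right)^kz^j,
\qquad z=\frac{\rho^2}{\Delta t_0+a^2}.
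\]
Since $1-z=(t_0+q)/(t_0+a^2/\Delta)$, the quantity raised to the power $k$ equals $e^{-2\beta}(1-z)$, and $z/(1-z)=2\rho^2/(\Delta\sinh2\beta)$. This is \eqref{wkj}.
\end{proof}

\end{document}
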